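\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title{On the parity of eta powers, via binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

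\begin{abstract}
Charlton, Mauth and Medvedovsky studied the density $D(r)$ of primes $\ell$ for which the first formal coefficient of $U_\ell(\eta^r)$ is odd, and evaluated it on three infinite dihedral families. We derive their formulas from a count of solutions of $x^2+2y^2=u\ell$ and $x^2+4y^2=u\ell$, with no Hecke algebra and no Galois representation. We also give short proofs of their other three theorems, on the existence, the vanishing and the size of $D(r)$. These use Deligne's representations, but no structure theory of modular forms modulo $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The partition function $p(n)$ is expected to be odd half of the time \cite{PS}. It is the case $r=-1$ of the coefficients $p_r(n)$ of the powers of Dedekind's eta function,
\[
 \eta(\tau)^r=q^{r/24}\prod_{n\ge1}(1-q^n)^r=q^{r/24}\sum_{n\ge0}p_r(n)q^n,
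 \qquad q=e^{2\pi i\tau}.
\]
By a theorem of Kiming and Olsson \cite{KO}, a Ramanujan congruence for $p(n)$ modulo a prime $\ell\ge5$ can only live on the progression $24n\equiv1\pmod\ell$. This led Charlton, Mauth and Medvedovsky \cite{CMM} to examine the parity of $p_r$ at the start of the corresponding progression. Let $\delta_{\ell,r}$ be the integer with
\[
 0\le\delta_{\ell,r}<\ell,\qquad 24\,\delta_{\ell,r}+r\equiv0\pmod\ell,
\]
so that $p_r(\delta_{\ell,r})$ is the first formal coefficient of $U_\ell\big(\eta(24\tau)^r\big)$, and put
\[
 D(r)=\lim_{X\to\infty}\frac{\#\{5\le\ell\le X \text{ prime}: p_r(\delta_{\ell,r})\text{ is odd}\}}{\pi(X)}.
\]
We reprove the four theorems of \cite{CMM}, keeping the lettering of its arXiv version. In all of them $r$ and $n$ are positive integers. The first three concern arbitrary exponents.

\begin{thma}\label{A}
The density $D(r)$ exists and lies in $\Z[\frac12]$.
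\end{thma}

\begin{thma}\label{B}
The exponents $r$ with $D(r)=0$ are exactly the divisors and the multiples of $32$, together with the divisors and the multiples of $48$.
\end{thma}

\begin{thma}\label{C}
The inequalities $D(n)<1$ and $D(2n)<\frac12$ hold for all $n$, and $D(4n)<\frac14$ holds for all $n\notin\{9,15,18,30\}$.
\end{thma}

The main theorem gives exact values.

\begin{thma}\label{D}
Put $z_n=(2\cdot4^n+1)/3$ and $w_n=4^n+1$. Apart from $D(3z_1)=D(6z_1)=D(3w_1)=\frac14$, the following table is valid for every $n\ge1$.
\[
\begin{array}{c|ccc}
 s & D(3s) & D(6s) & D(12s)=D(24s)\\ \hline
 z_n & 2^{-n} & 2^{-n} & 2^{-n-1}\\
 3z_n & 3\cdot2^{-n-2} & 3\cdot2^{-n-2} & 2^{-n-2}\\
 w_n & 3\cdot2^{-n-1} & 2^{-n-1} & 2^{-n-1}
\end{array}
\]
\end{thma}

The proof of Theorem~\ref{D} in \cite{CMM}, the only one we know of, starts from the Nicolas--Serre description of the mod-$2$ Hecke algebra as $\FF_2[[T_3,T_5]]$ and from the position of $\Delta^{z_n}$, $\Delta^{3z_n}$, $\Delta^{w_n}$ in the dual basis. It goes on to use Bella\"iche's pseudorepresentation, Serre's presentation of a pro-$2$ Galois group, and a combinatorial lemma on Chebyshev polynomials. That route yields the density of every dihedral basis element, which is more than the theorem requires.

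Our starting point is that $3z_n$ and $w_n$ each have two nonzero binary digits. Modulo $2$, each of the three series is therefore a product of two unary theta series: Jacobi's for $\Delta^{3z_n}$ and $\Delta^{w_n}$, and Euler's for $\Delta^{z_n}(q^3)$. The coefficients we need count at most two solutions of a quadratic equation, and these can be written down. Beyond the identities of Euler and Jacobi, the proof uses only unique factorization in $\Z[\sqrt{-2}]$ and $\Z[i]$ and the prime number theorem for residue classes in these rings.

For Theorems~\ref{A}--\ref{C} we use textbook facts on modular forms and, as does \cite{CMM}, the theorems of Deligne and Chebotarev. We do not need Serre's modularity conjecture, the structure of the space of mod-$2$ forms of level $9$, or the six abelian forms of that level. The case analysis for Theorem~\ref{C} is replaced by one observation: $D(r)$ is a sum of densities, and if the first is as large as possible then the others vanish.

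Several ideas come from earlier work. The reduction in Section~\ref{sec:reform} repackages \cite[\S\S2, 7.1]{CMM}. Nicolas and Serre \cite[\S\S8--9]{NS} index theta series by the ratio $b/a$ that we use, find $\Delta^{3z_n}$ and $\Delta^{w_n}$ among them, and give the Hecke action on them; theirs is the work closest to Section~\ref{sec:forms}. Monsky \cite[\S3]{Mo} has an analogue for Euler's series. The last column of Theorem~\ref{D} amounts to formulas that Bella\"iche quotes in \cite[\S1.2.2]{B2} from a letter he wrote in 2012, which we have not seen. Section~\ref{sec:trace} follows Bella\"iche's approach through pseudorepresentations, and individual debts are noted there.

Section~\ref{sec:reform} writes $D(r)$ as a finite sum. Section~\ref{sec:forms} does the counting for Theorem~\ref{D}, and Section~\ref{sec:trace} prepares Theorems~\ref{A}--\ref{C}; these two sections are independent of each other. Section~\ref{sec:proofs} deduces the four theorems.

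\section{Reformulating the density}\label{sec:reform}

We begin by expressing $D(r)$ through an odd power of a theta series. Write $a_m(f)$ for the coefficient of $q^m$ in $f$, taken to be $0$ when $m\notin\Z$. All densities are natural densities in the set of primes.

Euler's pentagonal number theorem and Jacobi's formula for $\eta^3$ give, in $\FF_2[[q]]$,
\begin{equation}\label{theta}
 C:=q\prod_{n\ge1}(1-q^{24n})=\sum_{\substack{x>0\\ \gcd(x,6)=1}}q^{x^2},
 \qquad
 \Delta:=q\prod_{n\ge1}(1-q^{8n})^3=\sum_{\substack{x>0\\ x\text{ odd}}}q^{x^2}.
\end{equation}
The products show that $\Delta(q^3)=C(q)^3$. Factor $r=2^e\gamma s$ with $\gamma=\gcd(r,3)$ and $s$ odd, and set
\[
 (M,F)=\begin{cases}(8,\Delta)&\text{if }\gamma=3,\\ (24,C)&\text{if }\gamma=1,\end{cases}
 \qquad\qquad f=F^s=q^s+\cdots.
\]
Then $s$ is prime to $M$, and every exponent in $f$ is congruent to $s$ modulo $M$. For $u\ge1$ prime to $M$, let
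\[
 d(u)=\text{the density of the primes $\ell$ with }a_{u\ell}(f)=1.
\]
These primes lie in a single class modulo $M$, so $d(u)\le1/\varphi(M)$ whenever $d(u)$ exists.

\begin{prop}\label{sum}
If the densities on the right exist, then so does $D(r)$, and
\begin{equation}\label{eq:sum}
 D(r)=\sum_{\substack{1\le u\le M/2^e\\ \gcd(u,M)=1}}d(u).
\end{equation}
\end{prop}

\begin{proof}
In characteristic $2$ we have $f(q^{2^e})=F^{r/\gamma}=\sum_n p_r(n)q^{(24n+r)/\gamma}$. Thus the exponents occurring in $f$ are the numbers $(24n+r)/(2^e\gamma)$ with $p_r(n)$ odd.

Let $\ell>\max(r,3)$ be prime. Then $24\delta_{\ell,r}+r=v\ell$ with $1\le v\le24$. If $p_r(\delta_{\ell,r})$ is odd, then $u=v/(2^e\gamma)$ is an integer, $u\le M/2^e$, and $a_{u\ell}(f)=1$. Conversely, suppose that $a_{u\ell}(f)=1$ for an integer $1\le u\le M/2^e$. Then $u$ is prime to $M$, and $2^e\gamma u\ell=24n+r$ with $p_r(n)$ odd. Since $2^e\gamma u\le24$, we have $n<\ell$, so $n=\delta_{\ell,r}$. In particular $\ell$ determines $u$, and the densities add.
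\end{proof}

The values of $u$ that occur in \eqref{eq:sum} are as follows. Note that each is $1$ or a prime.
\begin{equation}\label{range}
\begin{array}{c|c|c|c|c|c|c}
 & e=0 & e=1 & e=2 & e=3 & e=4 & e\ge5\\ \hline
 M=8 & 1,3,5,7 & 1,3 & 1 & 1 & \text{none} & \text{none}\\
 M=24 & 1,5,7,11,13,17,19,23 & 1,5,7,11 & 1,5 & 1 & 1 & \text{none}
\end{array}
\end{equation}

\section{Densities from binary quadratic forms}\label{sec:forms}

Here we carry out the count behind Theorem~\ref{D}. Fix $j\ge0$ and $k\in\{2,4\}$. Let $\OO=\Z[\sqrt{-2}]$ if $k=2$ and $\OO=\Z[i]$ if $k=4$. In both cases every ideal of odd norm has a generator $a+b\sqrt{-k}$ with $a,b\in\Z$, unique up to sign, and $a$ is odd. Call $b/a\in\Z/2^{j+1}\Z$ the \emph{slope} of the ideal. Conjugate ideals have opposite slopes.

We use Landau's theorem \cite{La}: if a ray class group of a number field has order $H$, then the number of prime ideals of norm at most $X$ in each class is asymptotic to $\pi(X)/H$.

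\begin{lemma}\label{slope}
Let $S\subseteq\Z/2^{j+1}\Z$ satisfy $S=-S$. The odd primes $\ell=a^2+kb^2$ with $b/a\in S$ have density $|S|/2^{j+2}$.
\end{lemma}

\begin{proof}
The ray classes modulo $2^{j+2}$ are the residues modulo $2^{j+2}\OO$ of the elements $a+b\sqrt{-k}$ with $a$ odd, taken up to sign. The slope depends only on the class. It takes every value equally often, as one sees by fixing $a$ and varying $b$. So asymptotically $|S|\,2^{-j-1}\pi(X)$ prime ideals of norm at most $X$ have slope in $S$. All but $O(\sqrt X)$ of them lie over split primes, and each prime $\ell$ in the statement accounts for two.
\end{proof}

For odd $m$, let $R_{k,j}(m)$ be the number of pairs of \emph{coprime} positive integers $(x,y)$ with
\[
 x^2+ky^2=m,\qquad y\equiv2^j\pmod{2^{j+1}}.
\]
The congruence says that $y$ is an odd multiple of $2^j$, so it is insensitive to signs and odd factors.

\begin{prop}\label{count}
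Let $u$ be odd. In each of the following cases, the primes $\ell$ with $R_{k,j}(u\ell)$ odd have a density $\beta_{k,j}(u)$.
\begin{enumerate}
\item If $u$ has a prime factor that is inert in $\OO$, then $\beta_{k,j}(u)=0$.
\item If $u=1$, then $\beta_{k,j}(u)=2^{-j-2}$.
\item If $u=1+kh^2$ is a prime power, $h\ge1$, then $\beta_{k,j}(u)=0$ if $2^j\mid h$, and $\beta_{k,j}(u)=2^{-j-1}$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
An inert prime that divides $x^2+ky^2$ divides both $x$ and $y$. This proves (i), and lets us restrict to split primes $\ell\nmid u$. Such a prime is $a^2+kb^2$ for unique $a,b>0$.

For (ii), the only candidate is $(x,y)=(a,b)$. Apply Lemma~\ref{slope} with $S=\{2^j\}$.

For (iii), coprime positive solutions of $x^2+ky^2=u\ell$ correspond to conjugate pairs of ideals of norm $u\ell$ divisible by no rational prime. By unique factorization there are four such ideals, generated by
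\[
 (a\pm b\sqrt{-k})(1\pm h\sqrt{-k}).
\]
So there are two solutions, with $y=|b+ha|$ and $y=|b-ha|$. Hence $R_{k,j}(u\ell)$ is odd if and only if exactly one of the congruences
\[
 b/a\equiv2^j-h,\qquad b/a\equiv2^j+h\pmod{2^{j+1}}
\]
holds. If $2^j\mid h$, the two congruences coincide and this never happens. Otherwise Lemma~\ref{slope} applies to the two-element set $S=\{2^j\pm h\}$.
\end{proof}

\section{Densities from the trace identity}\label{sec:trace}

We turn to $d(u)$ for general $s$, in the notation of Section~\ref{sec:reform}. The cases $M=8$ and $M=24$ are treated together. In both, every element of $(\Z/M\Z)^\times$ is its own inverse.

\subsection{Hecke operators}
For primes $\ell\nmid M$, define commuting operators $T_\ell$ on $\FF_2[[q]]$ by
\[
 T_\ell\Big(\sum a_mq^m\Big)=\sum\,(a_{\ell m}+a_{m/\ell})\,q^m.
\]
They are the reductions of the classical Hecke operators. For $1\le i\le s$ set
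\[
\begin{array}{lll}
 \Phi_i=\eta(\tau)^{24i}E_4(\tau)^{3(s-i)}, & (\kappa,N)=(12s,1) & \text{if }M=8,\\
 \Phi_i=\eta(3\tau)^{8i}E_4(3\tau)^{s-i}, & (\kappa,N)=(4s,9) & \text{if }M=24.
\end{array}
\]
Recall that $\eta(3\tau)^8\in S_4(\Gamma_0(9))$ and $E_4\equiv1\pmod2$. So $\Phi_i=q^i+\cdots$ lies in $S_\kappa(\Gamma_0(N))$, has integer coefficients, and reduces to $F^i$.

The next lemma is classical for $M=8$, and is \cite[Theorem 2.17]{Mo} for $M=24$. The cubing argument appears, for negative powers of $C$, in \cite[Lemma 2.1]{Wa}.

\begin{lemma}\label{triangular}
For every $s$ prime to $M$, the series $T_\ell F^s$ is a sum of powers $F^i$ with $1\le i\le s$ and $i\equiv\ell s\pmod M$.
\end{lemma}

\begin{proof}
It suffices to show that $T_\ell\Phi_s$ is an integer combination of the $\Phi_i$: then reduce modulo $2$ and keep only the exponents congruent to $\ell s$ modulo $M$. By the valence formula, a form of level $1$ and weight $12s$ that is $O(q^{s+1})$ vanishes. For $M=8$, subtracting integer multiples of the $\Phi_i$ from $T_\ell\Phi_s$ leaves such a form.

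For $M=24$, the form $\Phi_i$ has all its exponents congruent to $i$ modulo $3$. It is also fixed by the Fricke involution, that is, $\Phi_i(-1/(9\tau))=(3\tau)^\kappa\Phi_i(\tau)$. Since $T_\ell$ commutes with this involution \cite[Proposition 2.21]{On}, the form $T_\ell\Phi_s$ is fixed too, and its exponents are congruent to $\ell s$ modulo $3$. Subtracting integer multiples of the $\Phi_i$ with $i\equiv\ell s\pmod3$ leaves a form $\Psi=O(q^{s+1})$ with the same two properties. Then $\Psi(\tau/3)^3=O(q^{s+1})$ transforms with weight $12s$ under $\tau\mapsto-1/\tau$ and $\tau\mapsto\tau+1$, so $\Psi=0$.
\end{proof}

Let $W$ be the space with basis $\{F^i:1\le i\le s,\ \gcd(i,M)=1\}$, and let $A$ be the finite $\FF_2$-algebra generated by the $T_\ell$ acting on $W$. By the lemma, $A$ consists of triangular matrices, and $T_\ell$ has zero diagonal when $\ell\not\equiv1\pmod M$.

\subsection{The pseudorepresentation}
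Let $G$ be the Galois group of the maximal extension of $\Q$ unramified at all primes $\ell\nmid M$. Let $\chi:G\to(\Z/M\Z)^\times$ be the cyclotomic character and $c\in G$ a complex conjugation. By Chebotarev's theorem, if $Y\subseteq G$ is open, closed and stable under conjugation, then the density of primes with $\Frob_\ell\in Y$ is the Haar measure of $Y$. This is positive unless $Y$ is empty, so Frobenius elements are dense.

A \emph{pseudorepresentation} will mean a class function $t$ from $G$ to a commutative $\FF_2$-algebra such that $t(1)=0$ and
\begin{equation}\label{trace}
 t(g)\,t(h)=t(gh)+t(gh^{-1})\qquad(g,h\in G).
\end{equation}
Its kernel is the normal subgroup $\ker t=\{h: t(gh)=t(g)\text{ for all }g\}$. Applying \eqref{trace} to the pairs $(h,h)$ and $(gh,h)$ gives two rules familiar from Bella\"iche's work (see \cite[\S4.2]{CMM}):
\begin{equation}\label{square}
 t(h^2)=t(h)^2,\qquad\qquad t(h)=0\ \Longrightarrow\ h^2\in\ker t.
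\end{equation}

\begin{lemma}[cf.\ \cite{B1}]\label{pseudo}
There is a locally constant pseudorepresentation $t:G\to A$ with $t(c)=0$ and $t(\Frob_\ell)=T_\ell$ for all $\ell\nmid M$.
\end{lemma}

\begin{proof}
Let $\TT$ be the ring generated by the $T_\ell$, $\ell\nmid M$, acting on $S_\kappa(\Gamma_0(N))$. It is free of finite rank over $\Z$ and acts diagonalizably. So $B=\TT\otimes\overline\Q_2$ is a product of copies of $\overline\Q_2$, one for each system of eigenvalues $(\lambda_\ell)$. Deligne's theorem \cite[Th\'eor\`eme 6.1]{DS} attaches to each system a continuous representation $G\to\GL_2(\overline\Q_2)$ in which $\Frob_\ell$ has trace $\lambda_\ell$ and determinant $\ell^{\kappa-1}$. Let $\rho:G\to\GL_2(B)$ be their product.

As Frobenius elements are dense, $\tr\rho$ takes values in the compact subring $\TT\otimes\Z_2$, and $\det\rho$ is the $(\kappa-1)$st power of the $2$-adic cyclotomic character. In particular $\det\rho\equiv1\pmod2$, and the involution $\rho(c)$ has determinant $-1$, hence trace $0$. Since $W$ consists of reductions of integral forms in $S_\kappa(\Gamma_0(N))$, the algebra $A$ is a quotient of $\TT/2\TT$. Let $t$ be the image of $\tr\rho$ in $A$. Then \eqref{trace} follows from the identity $\tr P\,\tr Q=\tr(PQ)+\det Q\,\tr(PQ^{-1})$ in $\GL_2$.
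\end{proof}

For $\ell\nmid uM$ we have $a_{u\ell}(f)=a_u(T_\ell f)$. Therefore $d(u)$ exists and equals the measure of
\begin{equation}\label{Yu}
 Y_u=\{g\in G: a_u(t(g)f)=1\},
\end{equation}
which is a union of cosets of the open subgroup $\ker t$.

The next proposition rests on the nilpotence of the $T_\ell$. This is known \cite{Ta,OT}, but on $W$ it has a short direct proof.

\begin{prop}\label{two}
The finite group $G/\ker t$ is a $2$-group.
\end{prop}

\begin{proof}
Let $\theta:G\to\FF_2$ be a diagonal entry of $t$. It is a pseudorepresentation, and it vanishes outside $\ker\chi$ by Lemma~\ref{triangular} and the density of Frobenius elements. Let $g\in\ker\chi$. For any $h\notin\ker\chi$, both $h^2$ and $(gh)^2$ lie in $\ker\theta$ by \eqref{square}, so conjugation by $h$ inverts $g$ in $G/\ker\theta$. Choose $h_1,h_2$ with $\chi(h_1)=5$ and $\chi(h_2)=7$. Then $h_1$, $h_2$ and $h_1h_2$ all invert $g$, which forces $g^2\in\ker\theta$. Hence $\theta(g)^2=\theta(g^2)=0$.

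So $\theta=0$, and $t(g)$ is nilpotent for every $g\in G$. For large $m$, \eqref{square} now gives $t(g^{2^m})=t(g)^{2^m}=0$, and then $g^{2^{m+1}}\in\ker t$.
\end{proof}

\subsection{The extreme values of \texorpdfstring{$d(1)$}{d(1)}}
Part (i) below is a case of \cite[Theorem I]{B2}. The idea of turning products of traces into sums is Bella\"iche's, as is the use of the elements $1$ and $c$ in (ii); see \cite[\S10]{B2} and \cite[\S4.1]{CMM}.

\begin{prop}\label{extreme}\leavevmode
\begin{enumerate}
\item If $s>1$, then $d(1)>0$.
\item If $d(1)=1/\varphi(M)$, then $d(u)=0$ for all $1<u<M$ prime to $M$, and $1<s<M-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write $s=\ell_1\cdots\ell_m$ as a product of primes. The operator $T_\ell$ sends a series with lowest term $q^{\ell n}$, $n\ge1$, to one with lowest term $q^n$. So $a_1(T_{\ell_1}\cdots T_{\ell_m}f)=1$. By \eqref{trace}, the product $T_{\ell_1}\cdots T_{\ell_m}$ is a sum of values of $t$. Hence $Y_1$ is not empty.

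(ii) The exponents of $f$ are congruent to $s$ modulo $M$, so $Y_1\subseteq\chi^{-1}(s)$. These sets are open and closed and have the same measure, so they are equal. Since $\chi(gh)=\chi(gh^{-1})$, the identity \eqref{trace} gives
\[
 a_1\big(t(g)t(h)f\big)=a_1\big(t(gh)f\big)+a_1\big(t(gh^{-1})f\big)=0\qquad\text{for all }g,h\in G.
\]
Each $u$ in question is prime. Thus $a_{u\ell}(f)=a_1(T_uT_\ell f)=0$ for $\ell\nmid uM$, and $d(u)=0$.

Next, $t(1)=t(c)=0$ shows that $1,c\notin Y_1$, so $s\not\equiv\pm1\pmod M$. The least positive residue of $s$ is therefore a prime $\ell_0<M-1$, and $\Frob_{\ell_0}\in Y_1$ means that $a_{\ell_0}(f)=1$. As $f$ begins with $q^s$, we conclude that $s=\ell_0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Each theorem can now be read off from \eqref{eq:sum}.

\subsection{Proof of Theorem~\ref{A}}
By \eqref{Yu} and Proposition~\ref{two}, every $d(u)$ exists and lies in $\Z[\frac12]$. Apply Proposition~\ref{sum}. \qed

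\subsection{Proof of Theorem~\ref{B}}
By \eqref{range}, the sum \eqref{eq:sum} is empty exactly when $32\mid r$ or $48\mid r$. Suppose that it is not empty. If $s>1$, then $D(r)\ge d(1)>0$ by Proposition~\ref{extreme}(i). If $s=1$, then $f$ is supported on squares, and $u\ell$ is not a square for $\ell>u$, so $D(r)=0$. This last case consists of $r=1,2,4,8,16$ and $r=3,6,12,24$, the proper divisors of $32$ and of $48$. \qed

\subsection{Proof of Theorem~\ref{C}}
We may assume that the sum \eqref{eq:sum} is not empty. By \eqref{range} it has at most $\varphi(M)$ terms, at most $\varphi(M)/2$ if $2\mid r$, and at most $\varphi(M)/4$ if $4\mid r$. Each term is at most $1/\varphi(M)$, so the three strict inequalities follow if $d(1)<1/\varphi(M)$.

Otherwise Proposition~\ref{extreme}(ii) gives $D(r)=1/\varphi(M)\le\frac14$ and $1<s<M-1$. Only the third inequality can then fail, and only for $M=8$, $s\in\{3,5\}$ and $e\in\{2,3\}$. These are the cases $r/4\in\{9,15,18,30\}$. \qed

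\subsection{Proof of Theorem~\ref{D}}
This proof uses only Sections~\ref{sec:reform} and~\ref{sec:forms}. We have $M=8$ and $f=\Delta^s$, and \eqref{eq:sum} reads
\begin{equation}\label{cases}
\begin{gathered}
 D(3s)=d(1)+d(3)+d(5)+d(7),\\
 D(6s)=d(1)+d(3),\qquad D(12s)=D(24s)=d(1).
\end{gathered}
\end{equation}
Let $u\in\{1,3,5,7\}$, and let $\ell>7$ be prime.

\medskip\noindent\fbox{$s=3z_n$ or $s=w_n$}
Here $s=1+k4^j$, with $(k,j)=(2,n)$ or $(4,n-1)$ respectively. Since $k4^j$ is a power of $2$, \eqref{theta} gives
\[
 \Delta^s=\Delta(q)\,\Delta(q^{k4^j})=\sum q^{x^2+ky^2},
\]
summed over $x,y>0$ with $x$ odd and $y$ an odd multiple of $2^j$. As $u\ell$ is odd and squarefree, any solution of $x^2+ky^2=u\ell$ has $x$ odd and $\gcd(x,y)=1$. So $a_{u\ell}(f)\equiv R_{k,j}(u\ell)\pmod2$, and $d(u)=\beta_{k,j}(u)$.

\medskip\noindent\fbox{$s=z_n$}
In the same way,
\[
 f(q^3)=C^{3z_n}=C(q)\,C(q^{2\cdot4^n})=\sum q^{x^2+2y^2},
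\]
summed over $x,y>0$ with $x$ odd, $y$ an odd multiple of $2^n$, and $3\nmid xy$. If $x^2+2y^2=3u\ell$, then $3$ divides both of $x,y$ or neither, and no other prime divides both. So $3\nmid xy$ is equivalent to $\gcd(x,y)=1$. Hence $a_{u\ell}(f)\equiv R_{2,n}(3u\ell)\pmod2$, and $d(u)=\beta_{2,n}(3u)$.

\medskip
The primes $5,7$ are inert in $\Z[\sqrt{-2}]$, the primes $3,7$ are inert in $\Z[i]$, and
\[
 3=1+2\cdot1^2,\qquad 9=1+2\cdot2^2,\qquad 5=1+4\cdot1^2.
\]
So Proposition~\ref{count} supplies every value we need. With $\varepsilon=0$ for $n=1$ and $\varepsilon=1$ for $n\ge2$, it gives
\[
\begin{array}{c|cccc}
 s & d(1) & d(3) & d(5) & d(7)\\ \hline
 z_n & 2^{-n-1} & \varepsilon\,2^{-n-1} & 0 & 0\\
 3z_n & 2^{-n-2} & 2^{-n-1} & 0 & 0\\
 w_n & 2^{-n-1} & 0 & \varepsilon\,2^{-n} & 0
\end{array}
\]
Substituting in \eqref{cases} proves the theorem. \qed

\begin{example}
Take $s=z_2=11$. The proof shows that a prime $\ell>7$ occurs as an exponent in
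\[
 \Delta^{11}=q^{11}+q^{19}+q^{27}+q^{51}+q^{67}+\cdots
\]
exactly when $\ell=a^2+2b^2$ with $b/a\equiv\pm3\pmod8$. For $\ell=11,19,43,59,67$ the pairs $(a,b)$ are $(3,1)$, $(1,3)$, $(5,3)$, $(3,5)$, $(7,3)$. Their slopes are $3,3,-1,-1,-3$, in agreement with the expansion.
\end{example}

\end{document}
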